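# Exact error exponents and capacity in the bee identification problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamir and Merhav gave non-matching bounds on the random coding exponent of misidentifying at least $L$ bees under independent decoding. We determine this exponent for every discrete memoryless channel, rate, decoding metric and $L$. We also prove their two conjectures on typical random codes. For joint decoding, we improve their expurgated bound and prove a converse over all codebooks that is tight above an explicit rate. This gives the exact bee identification capacity, with a strong converse, for all sufficiently noisy channels. These include every binary symmetric channel with crossover probability in $[0.13,1/2)$.

## 1. Setting and previous results

Let $W$ be a discrete memoryless channel from $\mathcal X$ to $\mathcal Y$ whose rows are not all equal. A code is a list of $M=\lceil e^{nR}\rceil$ words in $\mathcal X^n$, one per bee, where $R>0$. The words are permuted uniformly at random, and each is sent through $W^n$. The receiver must match outputs to bees.

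Logarithms are natural, $h$ is the binary entropy, and $\doteq$ means equality up to a factor $e^{o(n)}$. Write $W_x=W^n(\cdot|x)$ and
$$b(a,a')=\sum_y\sqrt{W(y|a)W(y|a')},\qquad B(x,x')=\prod_l b(x_l,x'_l),$$
$$\Xi_P(\sigma)=\sum_{a,a'}P(a)P(a')\,b(a,a')^{2/\sigma},\qquad R_1=\max_P\,[-\ln\Xi_P(1)].$$

In the *constant composition ensemble*, the words are independent and uniform on the type class of $P$, and $n$ runs over the lengths for which $nP$ is integral. Let $\mathcal Q$ be the set of laws $Q_{XX'}$ with both marginals $P$. Let $I(Q)$ denote mutual information, and put
$$d(Q)=-\mathbb E_Q\ln b(X,X'),\qquad \rho_s=\min_{Q\in\mathcal Q}\,[I(Q)+s\,d(Q)].$$

### Independent decoding

Fix a continuous real function $g$ of joint types, and write $g(x,y)$ for its value at the joint type of $(x,y)$. The generalized likelihood decoder assigns each output $y$, independently, to bee $j$ with probability proportional to $e^{ng(x_j,y)}$. Let $N$ be the number of misidentified bees. Averaging over the constant composition ensemble, define
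$$\mathsf E(R,L)=\lim_n-\tfrac1n\ln\Pr(N\ge L).$$
Put $D_Q=D(Q_{Y|X}\|W|P)+I_Q(X';Y|X)$ and
$$\alpha(R,Q_Y)=\max\{g(\tilde Q)+R-I(\tilde Q):\ \tilde Q\text{ has marginals }P,Q_Y,\ I(\tilde Q)\le R\},$$
$$\Gamma(Q_{XX'},R)=\min_{Q_{Y|XX'}}\Big\{D_Q+\big[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})\big]_+\Big\}.$$

Tamir and Merhav [1, Theorem 1] proved
$$\mathsf E(R,L)\ge\min_{Q\in\mathcal Q}\big[L\,\Gamma(Q,R)-L[2R-I(Q)]_++[I(Q)-2R]_+\big]_+,$$
together with an upper bound proportional to $L$. At low rates their lower bound stays bounded as $L$ grows, so the gap is unbounded.

They also proved [1, Theorem 2] that $T_n=-\frac1n\ln\Pr(N\ge L\mid\text{code})$ satisfies
$$\liminf_n\mathbb ET_n\ge E_{\rm trc}(R,L):=L\min_{Q\in\mathcal Q:\,I(Q)\le2R}[\Gamma(Q,R)+I(Q)-2R]_+.\tag{1}$$
They conjectured that (1) is tight and that $T_n$ concentrates.

### Joint decoding

Let $P_e$ be the probability that the optimal decoder fails to recover the permutation. The *reliability function* $E(R)$ is the exponent of the smallest $P_e$ over all codes. Lower bounds on $E(R)$ refer to the liminf and upper bounds to the limsup. The *capacity* $C_{\rm bee}$ is the supremum of the rates at which the smallest $P_e$ tends to zero.

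Tandon, Tan and Varshney [2] introduced the problem for the binary symmetric channel (BSC). Their lower bounds were improved in [1, Theorem 5]: for symmetric channels and uniform $P$,
$$E(R)\ge\sup_{\sigma\ge1}\ \sigma\min\{-\ln\Xi_P(\sigma)-2R,\ -2\ln\Xi_P(2\sigma)-3R\}.\tag{2}$$
The converse of [2] for BSC($p$), with $z=4p(1-p)$, has the form
$$E(R)\le[\delta^*(R)\ln(1/z)-R]_+.\tag{3}$$
Here $\delta^*(R)$ is the best asymptotic relative distance of binary codes of rate $R$. It is bounded by the linear programming bound [5] and by its 2026 improvements [6, 7].

Two related works supply tools. Shahi, Tuninetti and Devroye [3] related the identification of many i.i.d. sources to a sum of squared Bhattacharyya coefficients. Cullina, Mittal and Kiyavash [4] found the threshold for aligning random databases. In our terms, they show that i.i.d. random codes have threshold $-\frac12\ln\Xi_P(1)$, so $C_{\rm bee}\ge R_1/2$. Their converse does not cover designed codes.

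To my knowledge, neither $C_{\rm bee}$ nor a finite positive value of $E(R)$ at a positive rate was known for any nontrivial BSC.

## 2. New results

### Independent decoding

Define
$$E_g(R)=\min_{Q_{XX'Y}:\,Q_{XX'}\in\mathcal Q}\Big\{D(Q_{Y|X}\|W|P)+\big[I_Q(X';Y)+[g(Q_{XY})-g(Q_{X'Y})]_+-R\big]_+\Big\},$$
$$\Gamma_0(Q_{XX'})=\min_{Q_{Y|XX'}}\big\{D_Q+[g(Q_{XY})-g(Q_{X'Y})]_+\big\}.$$
The function $E_g$ is the ordinary random coding exponent of the decoder [8]. Put $c_1=E_g(R)-R$ and, for $k\ge2$,
$$c_k=\min_Q\Big\{D(Q\|P^{\otimes k})+\sum_{t=1}^k\Gamma_0(Q_{X_tX_{t+1}})\Big\}-kR.$$
Here $Q$ ranges over the laws on $\mathcal X^k$ with all marginals $P$, and $X_{k+1}=X_1$.

**Theorem 1.** Let $R>0$ and $L\ge1$.

**(a)** If $c_1\le0$, then $\mathsf E(R,L)=0$. Otherwise
$$\mathsf E(R,L)=\min_{k_1+\dots+k_s=L}(c_{k_1}+\dots+c_{k_s}),$$
where the minimum is over all partitions of $L$ into positive integers.

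**(b)** Suppose each output is decoded by maximum likelihood with random tie-breaking, or by the likelihood decoder $g(Q)=\mathbb E_Q\ln W$, where $W$ may have zeros. Let
$$E_r(R)=\min_V\{D(V\|W|P)+[I(P,V)-R]_+\},\qquad a=E_r(R)-R.$$
If $a\le0$, then $\mathsf E(R,L)=0$. Otherwise
$$\mathsf E(R,L)=\lfloor L/2\rfloor\min\{2a,\ \rho_2-2R\}+(L\bmod2)\,a.$$

**(c)** For every continuous real $g$, $\mathbb E|T_n-E_{\rm trc}(R,L)|\to0$. Thus both conjectures of [1] hold.

For the Z-channel example of [1], where $L=3$, the earlier bounds at low rates were $0.662-2R$ and $1.255-6R$. To three decimals, the exact exponent is $[\min\{1.016-4R,\ 1.255-6R\}]_+$. Both earlier bounds are therefore loose for $R<0.119$.

### Joint decoding

**Theorem 2.** For every channel, the following hold under joint decoding.

**(a)** The exponent of $\mathbb EP_e$ is exactly $[-\ln\Xi_P(1)-2R]_+$ for the i.i.d. ensemble, and exactly $[\rho_2-2R]_+$ for the constant composition ensemble.

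**(b)** If $b>0$ everywhere, then in the constant composition ensemble $-\frac1n\ln P_e$ converges in mean to
$$\min_{Q\in\mathcal Q:\,I(Q)\le2R}[2d(Q)+I(Q)-2R]_+.$$

**(c)** For every $P$ and every $\sigma\ge1$,
$$E(R)\ge-\sigma\ln\Xi_P(\sigma)-(\sigma+1)R.$$

Compared with (2), part (c) drops the symmetry assumption and the second term, and replaces $2\sigma R$ by $(\sigma+1)R$. The i.i.d. formula in (a) is implicit in the estimates of [4].

For the converse, let
$$\kappa=(|\mathcal X|-1)(e^{R_1}-1),\qquad F(\kappa)=h\Big(\frac{1-\sqrt{1-\kappa^2}}2\Big).$$
Set $R_*=\min\{R_1,F(\kappa)\}$ if $\kappa<1$, and $R_*=R_1$ otherwise.

**Theorem 3.** For every channel and every $R>R_*$,
$$E(R)=[R_1-2R]_+.$$
If $R>\max\{R_*,R_1/2\}$, then $1-P_e$ is exponentially small, uniformly over codes. In particular, $R_1/2\le C_{\rm bee}\le\max\{R_*,R_1/2\}\le R_1$.

**Corollary 4.** We have $C_{\rm bee}=R_1/2$, with an exponential strong converse, in each of the following cases.

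1. The Shannon capacity of $W$ is below a positive constant depending only on $|\mathcal X|$.
2. The input is binary and $z=b(0,1)^2\ge0.45$. Here $C_{\rm bee}=\frac12\ln\frac2{1+z}$.

Case 2 covers BSC($p$) for $0.13\le p<1/2$, and the binary erasure channel with erasure probability in $[0.671,1)$. For BSC($1/4$), for example, $E(R)=[\ln\frac87-2R]_+$ for all $R\ge0.033$, and $C_{\rm bee}\approx0.0668$. The bound (2) is positive only for $R<0.0463$.

For binary inputs we also obtain bounds at all rates. Put
$$q=\frac z{1+z},\qquad\varphi(\delta)=\ln2-h(\delta)+\delta\ln(1/z).$$
The function $\varphi$ is strictly convex, with minimum $\varphi(q)=R_1$. Define $\delta_{\rm GV}(R)\le\frac12$ by $h(\delta_{\rm GV})=[\ln2-R]_+$. Let $\delta_{\rm LP}(R)=\frac12-\sqrt{\tau(1-\tau)}$, where $\tau\le\frac12$ and $h(\tau)=R$.

**Theorem 5.** For a binary-input channel with $0<z<1$, and for $0<R<\ln2$,
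$$[\varphi(\max\{q,\delta_{\rm GV}(R)\})-2R]_+\le E(R)\le[\varphi(\max\{q,\delta_{\rm LP}(R)\})-2R]_+.$$

Section 7 compares these bounds with (2) and (3).

## 3. Two preliminary facts

Let $\Delta=\ln(1/w_{\min})$, where $w_{\min}$ is the least positive entry of $W$. Put $\eta=1/(6+24\Delta\sqrt n)$.

**Lemma 6.** Let $u,v$ be words of a common length at most $n$, and let $Y\sim W_u$ and $Y'\sim W_v$ be independent. Then
$$\Pr\{W_v(Y)W_u(Y')\ge W_u(Y)W_v(Y')\}\ge\eta\,B(u,v)^2.\tag{4}$$
If $x,x'\in\mathcal X^n$ have a symmetric joint type and $Y\sim W_x$, then
$$\Pr\{W_{x'}(Y)\ge W_x(Y)\}\ge\eta\,B(x,x').\tag{5}$$

*Proof.* We may assume $B=B(u,v)>0$. Let $V=\sqrt{W_uW_v}/B$, which is a product law. Let $\lambda,\lambda'$ be independent copies of $\ln(W_v/W_u)$ under $V$. By a change of measure and symmetry, the left side of (4) is at least
$$B^2\,\mathbb E\big[e^{-(\lambda-\lambda')/2}\mathbf 1\{\lambda\ge\lambda'\}\big]\ge\frac{B^2}{2\sqrt e}\Pr(|\lambda-\lambda'|\le1).$$

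Since $\operatorname{Var}\lambda\le n\Delta^2$, some interval of length $4\Delta\sqrt n$ contains $\lambda$ with probability at least $3/4$. Split it into at most $1+4\Delta\sqrt n$ intervals of length at most one. By Cauchy–Schwarz, $\lambda$ and $\lambda'$ fall in the same piece with probability at least $\frac9{16}(1+4\Delta\sqrt n)^{-1}$. As $9/(32\sqrt e)>1/6$, (4) follows.

For (5), delete the positions where $x$ and $x'$ agree. The remaining positions can be reordered so that $x=(u,v)$ and $x'=(v,u)$. Then $B(x,x')=B(u,v)^2$, and (4) applies. ∎

**Pair counts.** Take $m\doteq e^{nR}$ words from the constant composition ensemble. Let $J(Q)$ count the ordered pairs of distinct indices with joint type $Q$. Coordinate permutations act transitively on the type class, so the joint types of two different unordered pairs are independent. Hence
$$\mathbb EJ(Q)\doteq e^{n(2R-I(Q))},\qquad\operatorname{Var}J(Q)\le2\,\mathbb EJ(Q).\tag{6}$$
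In particular, if types $Q_n$ tend to $Q$ and $I(Q)<2R$, then $J(Q_n)/\mathbb EJ(Q_n)\to1$ in probability.

## 4. Proof of Theorem 1

### 4.1 Errors as a random digraph

Let $X_i$ and $Y_i$ be the word and output of bee $i$. Let $G_{ij}$ be independent standard Gumbel variables. By the standard Gumbel-max identity, the decoder can be realized by assigning $Y_i$ to the $j$ with the largest score $ng(X_j,Y_i)+G_{ij}$. For maximum likelihood, use instead the score $(W_{X_j}(Y_i),G_{ij})$, ordered lexicographically.

Write $i\to j$ if $j$ has a larger score than $i$ at $Y_i$. Almost surely, bee $i$ is misidentified exactly when it has an outgoing arrow. The data $\mathcal D_i=(X_i,Y_i,(G_{ij})_j)$ are independent over $i$. The event $i\to j$ depends only on $\mathcal D_i$ and $X_j$.

Let $r_i=\Pr(i\to j\mid X_i,Y_i,G_{ii})$, which does not depend on $j\ne i$. Call $i$ *heavy* if $Mr_i\ge1$, and *light* otherwise. Put
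$$p_H=\Pr(i\text{ heavy}),\qquad\ell=\Pr(i\text{ light},\ i\to j).$$
The model is invariant under coordinate permutations, and these act transitively on the possible values of $X_j$. Therefore
$$\Pr\big(i\text{ light},\ i\to j\ \big|\ (\mathcal D_m)_{m\ne i}\big)=\ell.\tag{7}$$

For $k\ge2$ let $\pi_k=\Pr(1\to2\to\dots\to k\to1)$. Define
$$\nu_1=M\,\mathbb E\min\{1,Mr_1\}=M(p_H+M\ell),\qquad\nu_k=M^k\pi_k\quad(k\ge2).$$
We will use
$$\tfrac12\min\{1,mr\}\le1-(1-r)^m\le\min\{1,mr\}.\tag{8}$$
In particular, $\nu_1/M$ is within a factor 4 of the error probability of a single bee.

**Proposition 7.** Let $M\ge2L^2$. There are constants $c,C>0$, depending only on $L$, such that $\Pr(N\ge L)\ge c\min\{1,\nu_1\}^L$. If $\nu_1\le1$, then moreover
$$c\max_{k_1+\dots+k_s=L}\prod_j\nu_{k_j}\ \le\ \Pr(N\ge L)\ \le\ C\max_{k_1+\dots+k_s=L}\prod_j\nu_{k_j}.$$

*Proof of the upper bound.* Suppose $N\ge L$. Then there are disjoint sets $H,S$ with $|H|+|S|=L$, and a map $f:S\to[M]$ without fixed points, such that:

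- every bee in $H$ is heavy;
- every $i\in S$ is light and satisfies $i\to f(i)$.

Fix such a configuration $(H,S,f)$. If some $i\in S$ is not in $f(S)$, then the conditions on the other bees do not involve $\mathcal D_i$. By (7), deleting $i$ from $S$ extracts exactly a factor $\ell$ from the probability.

Repeat this deletion as long as possible, say $t$ times. The remaining set $S'$ satisfies $S'\subseteq f(S')$, so $f$ permutes $S'$. Let the cycle lengths be $k_1,\dots,k_s\ge2$. These cycles and the bees of $H$ involve disjoint data. The configuration therefore has probability at most $p_H^{|H|}\ell^t\prod_j\pi_{k_j}$.

The configuration involves at most $L+t=|H|+2t+\sum_jk_j$ bees. Its relabellings thus contribute in total at most
$$(Mp_H)^{|H|}(M^2\ell)^t\prod_j\nu_{k_j}\le\nu_1^{|H|+t}\prod_j\nu_{k_j}.$$
This is the product associated with a partition of $L$. The number of configurations up to relabelling is bounded in terms of $L$, which proves the upper bound.

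*Proof of the lower bounds.* Choose $L$ disjoint blocks of $m=\lfloor M/L\rfloor$ bees. The digraphs induced on different blocks are independent. It suffices to prove two statements about one induced digraph, with constants depending only on $L$.

(i) *It contains an arrow with probability at least $c\min\{1,\nu_1\}$.*

Take disjoint sets of $\lfloor m/2\rfloor$ senders and $\lfloor m/2\rfloor$ targets. Let $N'$ count the senders with an arrow to a target. By (8), $\mathbb EN'\ge c\nu_1$. Given the targets' words, the senders act independently. By (7), each is then counted with probability at most $p_H+M\ell=\nu_1/M$. Hence $\mathbb EN'^2\le\nu_1+\nu_1^2$, and the second moment inequality gives (i).

(ii) *If $\nu_1\le1$ and $2\le k\le L$, it contains a directed $k$-cycle with probability at least $c\nu_k$.*

For a $k$-subset $T$ of the block, let $A_T$ be the event that its elements, in increasing order, form a directed cycle. Put $Z=\sum_T\mathbf 1_{A_T}$. The event $A_T$ depends only on $(\mathcal D_i)_{i\in T}$. By (7), given $A_T$, each bee outside $T$ is misidentified with probability at most $\nu_1/M$.

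By Markov's inequality, with conditional probability at least $1/2$, at most one bee outside $T$ is misidentified. In that case $Z\le k+1$. Consequently
$$\Pr(Z\ge1)=\sum_T\Pr(A_T)\,\mathbb E[1/Z\mid A_T]\ge\binom mk\frac{\pi_k}{2(k+1)}\ge c\nu_k.$$

Given a partition of $L$, use one block for each part and multiply the probabilities. ∎

### 4.2 Part (a)

Let $t=e^{n[g(X_2,Y_1)-g(X_1,Y_1)]}$ and $U=e^{-G_{11}}$, so that $U$ is a standard exponential variable. Given $X_1,X_2,Y_1,G_{11}$, the arrow $1\to2$ has probability $1-e^{-Ut}$. This lies between $\frac12\min\{1,U\}\min\{1,t\}$ and $\max\{1,U\}\min\{1,t\}$. Thus $\nu_1$ is within constant factors of
$$M\,\mathbb E\min\big\{1,\ M\,\mathbb E[\min\{1,t\}\mid X_1,Y_1]\big\}.$$
The method of types gives $\nu_1\doteq e^{-nc_1}$.

Given the words, the arrows of a cycle are independent. An arrow from a word $x$ to a word $x'$ with joint type $Q$ has probability
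$$\sum_yW_x(y)\frac{e^{ng(x',y)}}{e^{ng(x,y)}+e^{ng(x',y)}}\doteq e^{-n\Gamma_0(Q)},$$
uniformly in $Q$. A $k$-tuple of words has joint type $Q$ with probability $\doteq e^{-nD(Q\|P^{\otimes k})}$. Hence $\nu_k\doteq e^{-nc_k}$.

If $c_1>0$, then eventually $\nu_1\le1$, and Proposition 7 gives the formula. If $c_1\le0$, it gives $\Pr(N\ge L)\ge e^{-o(n)}$. ∎

### 4.3 Part (b)

For both decoders, the ensemble-average error probability of a single message has exact exponent $E_r(R)$ [8, 9]. So $\nu_1\doteq e^{-na}$.

Let $t=W_{X_j}(Y_i)/W_{X_i}(Y_i)$. For both decoders, the conditional probability of $i\to j$ is at most $\sqrt t$, and it is at least $1/2$ when $t\ge1$.

Let $\mathcal T$ be the type class, and let $A$ be the matrix $(B(x,x')/|\mathcal T|)_{x,x'\in\mathcal T}$. The upper estimate gives $\pi_k\le\operatorname{tr}A^k$. The matrix $A$ is symmetric and nonnegative with constant row sums. Hence
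$$\|A\|_{\rm op}=\mathbb EB(X_1,X_2)\le e^{-n\rho_1+o(n)},\qquad\operatorname{tr}A^2=\mathbb EB(X_1,X_2)^2\le e^{-n\rho_2+o(n)}.$$
Considering the eigenvalues of $A$, we get
$$\pi_k\le(\operatorname{tr}A^2)^{\lfloor k/2\rfloor}\,\|A\|_{\rm op}^{\,k\bmod2}.\tag{9}$$

By convexity, $\rho_s$ has a symmetric minimizer. Round its off-diagonal entries down to multiples of $1/n$, and restore the marginals on the diagonal. This gives symmetric types along which $I+sd\to\rho_s$. Restricting $(X_1,X_2)$ to these types and using (5),
$$\Pr(1\to2)\ge e^{-n\rho_1-o(n)},\qquad\pi_2\ge e^{-n\rho_2-o(n)}.$$

Thus $\nu_2\doteq e^{-n(\rho_2-2R)}$. Since $\nu_1\ge M\Pr(1\to2)$, inequality (9) also gives
$$\nu_k\le e^{o(n)}\,\nu_2^{\lfloor k/2\rfloor}\,\nu_1^{\,k\bmod2}.$$
So only partitions into ones and twos matter in Proposition 7. For $a>0$, the exponent is the minimum of $j(\rho_2-2R)+(L-2j)a$ over $0\le j\le\lfloor L/2\rfloor$, which is attained at an endpoint. For $a\le0$ it is zero, as before. ∎

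### 4.4 Part (c)

Use the same $L$ blocks. For one block, let $\mu$ be the expected number of its bees with an arrow inside the block, given the code:
$$\mu=\sum_{i\ne j}\sum_yW_{X_i}(y)\frac{e^{ng(X_j,y)}}{\sum_le^{ng(X_l,y)}}.$$
All indices range over the block. Given the code, bees err independently, so
$$\Pr(N\ge L\mid\text{code})\ge\prod_{\rm blocks}(1-e^{-\mu}).\tag{10}$$

Fix $\epsilon>0$ and $Q_{XX'Y}$ with $Q_{XX'}\in\mathcal Q$, $I_Q(X;X')<2R$ and $D_Q<\infty$. Choose joint types $Q_n\to Q$ with both input marginals $P$ and with $D_{Q_n}\to D_Q$.

Let $V$ be the sum of $W_{X_i}(y)$ over the triples $(i,j,y)$, $i\ne j$, for which $(X_i,X_j,y)$ has type $Q_n$. It is a deterministic multiple of a pair count. By (6), $V/\mathbb EV\to1$ in probability, and
$$\mathbb EV\doteq e^{-n(D_Q+I_Q(X;X')-2R)}.$$

Call a triple *bad* if $\sum_{l\ne i,j}e^{ng(X_l,y)}>e^{n(\alpha(R,Q_Y)+\epsilon)}$. Fix $i,j,y$. By Markov's inequality, with probability $1-o(1)$ every joint type $\tilde Q$ with $y$ is taken by at most $e^{n(R-I(\tilde Q))+\sqrt n}$ of the other words. In particular, no type with $I(\tilde Q)>R+n^{-1/2}$ then occurs. By compactness and continuity, the triple is then not bad for large $n$.

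Badness is independent of $(X_i,X_j)$, so bad triples contribute $o(\mathbb EV)$ to $V$ in expectation. Keeping only the other triples, we find that with probability $1-o(1)$,
$$-\tfrac1n\ln\mu\le D_Q+I_Q(X;X')-2R+\big[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})\big]_++2\epsilon.$$

Now optimize over $Q$. Laws with $I_Q(X;X')=2R$ are reached by mixing $Q_{XX'}$ with $P\times P$, since $\alpha$ is upper semicontinuous in $Q_Y$. By (10), $\Pr(T_n>E_{\rm trc}+\epsilon)\to0$ for every $\epsilon>0$.

Since $g$ is bounded, $T_n$ is uniformly bounded. Hence $\mathbb E[T_n-E_{\rm trc}]_+\to0$. Together with (1), this gives $\mathbb E|T_n-E_{\rm trc}|\to0$. ∎

## 5. Proof of Theorem 2

The next proposition determines $P_e$ for every code up to a factor $O(n)$. Its cycle bound and second moment argument follow [3] and [4]. Lemma 6 makes them uniform over arbitrary codewords.

**Proposition 8.** Let $X_1,\dots,X_M$ be independent random words with arbitrary laws, possibly deterministic. Put $\Sigma=\sum_{i\ne j}\mathbb EB(X_i,X_j)^2$. Then
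$$\Big(1+\frac4{\eta\Sigma}+\frac4{\eta^2\sqrt\Sigma}\Big)^{-1}\le\mathbb EP_e\le4\Sigma,\tag{11}$$
where the left side is $0$ if $\Sigma=0$. In particular, $\mathbb EP_e\doteq\min\{1,\Sigma\}$, uniformly.

*Proof.* Joint maximum likelihood with uniform tie-breaking is optimal. We may assume that the true permutation is the identity.

Write $W_i=W_{X_i}$ and $B_{ij}=B(X_i,X_j)$. Let $\beta$ be the symmetric matrix with zero diagonal and $\beta_{ij}=(\mathbb EB_{ij}^2)^{1/2}$. Then $\operatorname{tr}\beta^k\le\Sigma^{k/2}$ for $k\ge2$.

Let $P_i$ be the law of $X_i$. The matrix $A_{ij}(x,x')=\sqrt{P_i(x)}\,B(x,x')\sqrt{P_j(x')}$ has Frobenius norm $\beta_{ij}$. For distinct $i_1,\dots,i_k$, with $k\ge2$ and $i_{k+1}=i_1$, it follows that
$$\mathbb E\prod_tB_{i_ti_{t+1}}=\operatorname{tr}\prod_tA_{i_ti_{t+1}}\le\prod_t\beta_{i_ti_{t+1}}.\tag{12}$$

*Upper bound.* The likelihood ratio of a permutation against the identity factors over its cycles. An error therefore requires a cycle of length at least two whose ratio is at least one. Apply Markov's inequality to the square root of that ratio, and then use (12). For $\Sigma\le1/4$ this gives
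$$\mathbb EP_e\le\sum_{k\ge2}\frac{\operatorname{tr}\beta^k}k\le\frac{\Sigma}{2(1-\sqrt\Sigma)}\le\Sigma.$$
For $\Sigma>1/4$ the bound is trivial.

*Lower bound.* Let
$$\Lambda_{ij}=\frac{W_j(Y_i)W_i(Y_j)}{W_i(Y_i)W_j(Y_j)},\qquad Z=\sum_{i<j}\mathbf 1\{\Lambda_{ij}\ge1\}.$$
By (4), $\mu:=\mathbb EZ\ge\eta\Sigma/2$. Disjoint pairs give independent events. For distinct $i,j,k$, given the words,
$$\Pr(\Lambda_{ij}\ge1,\ \Lambda_{ik}\ge1)\le\mathbb E\sqrt{\Lambda_{ij}\Lambda_{ik}}\le B_{jk}B_{ij}B_{ik}.$$
The three factors come from summing over $Y_i$, $Y_j$ and $Y_k$, respectively. By (12), $\mathbb EZ^2\le\mu+\mu^2+\Sigma^{3/2}$.

Given the words and outputs, the decoder is correct with probability at most $1/(1+Z)$. Cauchy–Schwarz now gives
$$\mathbb EP_e\ge\mathbb E\frac Z{1+Z}\ge\frac{\mu^2}{\mathbb E[Z(1+Z)]}\ge\frac{\mu^2}{\mu^2+2\mu+\Sigma^{3/2}}.$$
Substituting $\mu\ge\eta\Sigma/2$ proves (11). ∎

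**Part (a).** For the i.i.d. ensemble, $\Sigma=M(M-1)\Xi_P(1)^n$. For the constant composition ensemble, $\Sigma\doteq M^2e^{-n\rho_2}$. Apply Proposition 8. ∎

**Part (b).** For the realized code, $\Sigma=\sum_QJ(Q)e^{-2nd(Q)}$. With probability $1-o(1)$, every type satisfies $J(Q)\le e^{n(2R-I(Q))+\sqrt n}$. In particular, $J(Q)=0$ when $I(Q)>2R+n^{-1/2}$. By (6), matching lower bounds hold for $I(Q)<2R$.

Since $d$ is continuous, $-\frac1n\ln\Sigma$ converges in probability to $\min_{I(Q)\le2R}[2d(Q)+I(Q)-2R]$. Apply Proposition 8 to the realized code. Convergence in mean follows because $\Sigma\ge(\min b)^{2n}$ keeps $-\frac1n\ln P_e$ bounded. ∎

**Part (c).** We apply Gallager's expurgation [10] to the row sums of $(B_{ij}^2)$. Draw $2M$ words i.i.d. from $P^n$, and let $S_i=\sum_{j\ne i}B_{ij}^2$. By subadditivity, $\mathbb ES_i^{1/\sigma}\le2M\,\Xi_P(\sigma)^n$. So some realization has
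$$\sum_iS_i^{1/\sigma}\le4M^2\,\Xi_P(\sigma)^n.$$
Keep the $M$ words with the smallest $S_i$. Each satisfies $S_i^{1/\sigma}\le4M\,\Xi_P(\sigma)^n$. The resulting code has $\Sigma\le M(4M\,\Xi_P(\sigma)^n)^\sigma$, and $P_e\le4\Sigma$ finishes the proof. ∎

## 6. The converse

By Proposition 8, it remains to bound $\Sigma$ from below for all codes. We first treat binary words and then reduce the general case to this one.

### 6.1 A binary inequality

For sets of binary words, the next lemma is essentially the linear programming bound on the probability of undetected error [11, 12]. We include a proof because we need to allow repeated words.

**Lemma 9.** Let $0<z<1$, $q=z/(1+z)$, $\tau=\frac12-\sqrt{q(1-q)}$ and $R>h(\tau)$. There is a sequence $\zeta=qn+o(n)$ such that every list of $M\ge e^{nR}$ binary words, with Hamming distances $d_{ij}$, satisfies
$$\sum_{i\ne j:\ d_{ij}<\zeta}z^{d_{ij}}\ge M^2\Big(\frac{1+z}2\Big)^ne^{-o(n)}$$
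for large $n$. The estimate is uniform over lists.

*Proof.* Let $w=\lfloor\tau n\rfloor$, and let $K=K_w$ be the Krawtchouk polynomial of degree $w$. We use the following standard facts [5, 13].

- **(K1)** $K_k(d_H(x,x'))=\sum_{|S|=k}\chi_S(x)\chi_S(x')$, where the $\chi_S$ are the Walsh characters. Also $\sum_d\binom ndK(d)^2=2^n\binom nw$.
- **(K2)** $(n-d)K(d+1)=(n-2w)K(d)-dK(d-1)$, and $K(0)=\binom nw$.
- **(K3)** All zeros of $K$ are real and simple and lie in $(0,n)$. The smallest is $\zeta=n(\frac12-\sqrt{\tau(1-\tau)})+o(n)=qn+o(n)$.
- **(K4)** By the Christoffel–Darboux formula and the interlacing of zeros, $K(t)/(\zeta-t)$ is a nonnegative combination of $K_0,\dots,K_{w-1}$.

*Step 1: a positive definite test function.* Define the polynomial
$$f(t)=\frac{K(t)^2}{\zeta-t}+\frac{K(t)^2}n.$$
As a kernel on the cube, its first term is a product of positive semidefinite kernels, by (K1) and (K4). Squaring the first identity in (K1) shows that $K^2-\binom nw$ is also a positive semidefinite kernel. Hence
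$$\sum_{i,j}f(d_{ij})\ge\frac{M^2}n\binom nw.$$

For $\zeta\le t\le n$ we have $f(t)\le0$. The terms with $i=j$ contribute $Mf(0)\le2M\binom nw^2$. This is negligible, because $\binom nw\le e^{nh(\tau)}$ and $R>h(\tau)$. So, for large $n$,
$$\sum_{i\ne j:\ d_{ij}<\zeta}f(d_{ij})\ge\frac{M^2}{2n}\binom nw.\tag{13}$$

*Step 2: a bound on $K$.* We claim that, uniformly over integers $0\le d<\zeta$,
$$K(d)^2\le\binom nw\Big(\frac2{1+z}\Big)^nz^d\,e^{o(n)}.\tag{14}$$
If $d=qn+o(n)$, then $\binom ndz^d\doteq(1+z)^n$, and (14) follows from the second identity in (K1). It therefore suffices to show that $K(d)z^{-d/2}$ is positive and nondecreasing on the integers $0\le d\le qn$.

Let $s=\sqrt z$. For $d\le qn$,
$$(n-d)s+d/s\le n\big((1-q)s+q/s\big)=n(1-2\tau)\le n-2w.$$
By (K2) and induction on $d$,
$$(n-d)K(d+1)\ge(n-2w-d/s)K(d)\ge(n-d)\,sK(d)>0.$$
This proves (14).

*Step 3: conclusion.* By (K3), $K(t)=\binom nw\prod_j(1-t/\zeta_j)$ with every $\zeta_j\ge\zeta$. Thus $f$ is nonincreasing on $[0,\zeta]$. For integers $1\le d<\zeta$ we get $f(d)\le f(d-1)\le2K(d-1)^2$, and also $f(0)\le2K(0)^2$. So $f(d)$ obeys the bound in (14) as well. Substituting into (13) proves the lemma. ∎

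### 6.2 Proof of Theorem 3

Theorem 2(c) with $\sigma=1$ gives $E(R)\ge[R_1-2R]_+$. Put $\xi=e^{-R_1}$. We show that for $R>R_*$, uniformly over codes,
$$\Sigma\ge M^2\xi^ne^{-o(n)}.\tag{15}$$
By (11), this implies both the matching upper bound and the exponential strong converse.

The matrix $(b(a,a')^2)$ is the entrywise square of a Gram matrix and has unit diagonal. It is therefore the Gram matrix of unit vectors $\phi_a\in\mathbb R^{|\mathcal X|}$. Let $\bar\phi$ be the point of least norm in their convex hull. Then
$$\|\bar\phi\|^2=\min_P\Xi_P(1)=\xi,\qquad\langle\phi_a,\bar\phi\rangle\ge\xi\quad\text{for all }a.\tag{16}$$

*Case $R>R_1$.* Let $\Phi_i=\bigotimes_l\phi_{x_{il}}$, where $x_{il}$ is letter $l$ of word $i$. By Cauchy–Schwarz and (16),
$$\Sigma+M=\Big\|\sum_i\Phi_i\Big\|^2\ge\xi^{-n}\Big\langle\sum_i\Phi_i,\ \bar\phi^{\otimes n}\Big\rangle^2\ge M^2\xi^n.$$
Since $M\xi^n\to\infty$, (15) follows.

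*Case $\kappa<1$ and $R>F(\kappa)$.* Put $r=|\mathcal X|-1$ and $t=1/\xi-1$, so that $\kappa=rt$. Let $\sqrt\xi\,v_a$ be the component of $\phi_a$ orthogonal to $\bar\phi$, regarded as a vector in $\mathbb R^r$. By (16), the component along $\bar\phi$ is at least $\sqrt\xi$. Hence
$$\|v_a\|^2\le t<1,\qquad b(a,a')^2\ge\xi\,(1+\langle v_a,v_{a'}\rangle)>0.\tag{17}$$

We now round the code to a random binary list. For each position $l$, choose a coordinate $s_l\in\{1,\dots,r\}$ uniformly and independently. Given these choices, draw independent signs $\varepsilon_{il}\in\{\pm1\}$ with means $v_{x_{il}}(s_l)/\sqrt t$. These means lie in $[-1,1]$ by (17). For $i\ne j$,
$$\mathbb E[1+\kappa\,\varepsilon_{il}\varepsilon_{jl}]=1+\langle v_{x_{il}},v_{x_{jl}}\rangle.$$

Let $d_{ij}$ be the Hamming distance between the sign words $\varepsilon_i$ and $\varepsilon_j$, and let $z=(1-\kappa)/(1+\kappa)$. The positions are independent, so (17) gives
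$$\Sigma\ge\xi^n\,\mathbb E\sum_{i\ne j}\prod_l(1+\kappa\,\varepsilon_{il}\varepsilon_{jl})=\xi^n(1+\kappa)^n\,\mathbb E\sum_{i\ne j}z^{d_{ij}}.$$

For this $z$ we have $(1+z)/2=1/(1+\kappa)$, and the threshold $h(\tau)$ in Lemma 9 equals $F(\kappa)$. The lemma applies to every realization of the signs and yields (15). ∎

### 6.3 Proof of Corollary 4

It suffices to check that $\kappa<1$ and $F(\kappa)\le R_1/2$.

1. Fix $|\mathcal X|$ and let $R_1\to0$. Then $\kappa=O(R_1)$, and $F(\kappa)=O(\kappa^2\ln(1/\kappa))=o(R_1)$. Moreover, $R_1$ is the cutoff rate of the channel that outputs two independent uses of $W$ on the same input. So $R_1$ is at most twice the Shannon capacity of $W$.

2. For binary input, $R_1=\ln\frac2{1+z}=\ln(1+\kappa)$, with $\kappa=\frac{1-z}{1+z}$. If $z\ge0.45$, then $\kappa<0.38$. Writing $\kappa=1/\cosh u$ gives $F'(\kappa)=u/\sinh u$, so $F$ is convex. The convex function $F(\kappa)-\frac12\ln(1+\kappa)$ vanishes at $0$. It is negative at $0.38$, since $F(0.38)<0.1600$ and $\frac12\ln1.38>0.1610$. It is therefore negative on $(0,0.38]$. ∎

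### 6.4 Proof of Theorem 5

*Lower bound.* Let $\delta=\max\{q,\delta_{\rm GV}(R)\}$, and choose $\sigma\ge1$ with $z^{1/\sigma}=\delta/(1-\delta)$. For uniform $P$, Theorem 2(c) gives
$$E(R)\ge\sigma\,(\ln2-h(\delta)-R)+\delta\ln(1/z)-R.$$
Either $\sigma=1$ or the bracket vanishes. In both cases the right side equals $\varphi(\delta)-2R$.

*Upper bound.* Take any $\delta$ with $\max\{q,\delta_{\rm LP}(R)\}<\delta<\frac12$, and put $z'=\delta/(1-\delta)>z$. Since $\delta>\delta_{\rm LP}(R)$, Lemma 9 applies with $z'$. Hence
$$\Sigma=\sum_{i\ne j}z^{d_{ij}}\ge\Big(\frac z{z'}\Big)^{\delta n}M^2\Big(\frac{1+z'}2\Big)^ne^{-o(n)}=M^2e^{-n\varphi(\delta)-o(n)}.$$
Apply Proposition 8, and let $\delta$ decrease to $\max\{q,\delta_{\rm LP}(R)\}$. ∎

## 7. Comparison with earlier bounds, and what remains open

**The lower bound (2).** If $I(Q)\le2R$ and $\sigma\ge1$, the Gibbs variational inequality gives
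$$2d(Q)+I(Q)-2R\ge2d(Q)+\sigma(I(Q)-2R)\ge\sigma(-\ln\Xi_P(\sigma)-2R).$$
So (2) never exceeds the typical-code exponent of Theorem 2(b). This explains the coincidence between the expurgated and typical-code bounds observed numerically in [1].

For the BSC, the typical-code exponent is $[\varphi(\max\{q,\delta_{\rm GV}(2R)\})-2R]_+$. Theorem 5 has $\delta_{\rm GV}(R)$ in place of $\delta_{\rm GV}(2R)$. Its lower bound is therefore strictly larger than (2) whenever it is positive and $R<\ln2-h(q)$. For $p=0.01$ and rate $0.1$ bit, the exponent rises from $1.132$ to $1.372$ bits.

**The upper bound (3).** Since $\ln2-h(\delta_{\rm LP}(R))<R$, Theorem 5 strictly improves (3) evaluated with $\delta_{\rm LP}$, wherever the latter is positive.

For $R_*<R<R_1/2$, no improvement of the distance bound can make (3) tight. In that range $\delta_{\rm GV}(R)<q$. Since $\delta^*\ge\delta_{\rm GV}$, the right side of (3) is at least $\varphi(\delta_{\rm GV}(R))-2R>R_1-2R=E(R)$.

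**Open cases.** We do not determine $E(R)$ below $R_*$, or $C_{\rm bee}$ for low-noise channels. A complete answer would settle the rate–distance problem for binary codes. Indeed, $z^{d_{\min}}\le\Sigma\le M^2z^{d_{\min}}$, so Proposition 8 shows that $E(R)/\ln(1/z)\to\delta^*(R)$ as $z\to0$. The methods of [6, 7] may lower $R_*$, but we have not adapted them to Lemma 9.
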